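\documentclass[a4paper, 11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\hAut}{hAut}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\ind}{ind}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Homotopy coherent circle actions]{The Atiyah--Hirzebruch theorem fails for homotopy coherent circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In every dimension \(4k\geq 12\) we construct a closed, simply connected spin manifold with non-zero \(\hat A\)-genus which is the fiber of a smooth bundle over \(BS^1\) with non-constant family index.
So neither the Atiyah--Hirzebruch theorem nor the rigidity of elliptic genera extends to homotopy coherent circle actions.
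We also show that in these dimensions no Pontryagin number obstructs homotopy coherent circle actions with non-zero tautological classes in positive degree.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{homotopy coherent action} of a compact Lie group \(G\) on a closed smooth manifold \(M\) is a map \(BG\rightarrow B\Diff(M)\), that is, a smooth fiber bundle \(\pi:E\rightarrow BG\) with fiber \(M\).
The Borel construction of a smooth action is such a bundle, and the bundles which arise in this way are called \emph{kinetic}.

Let \(G=S^1\) and let \(M\) be oriented of dimension \(n\). Denote the vertical tangent bundle of \(E\) by \(T_\pi\).
Every \(c\in H^*(BSO(n);\Q)\) gives a \emph{tautological class}
\[\kappa_c=\pi_!\,c(T_\pi)\in H^*(BS^1;\Q)=\Q[u].\]
We use the same notation for multiplicative sequences, with values in \(\Q[[u]]\).
If \(M\) is spin, then \(\kappa_{\hat A}\) is the Chern character of the family index of the Dirac operator, and its constant term is \(\hat A(M)\).

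Atiyah and Hirzebruch \cite{AH} proved that \(\kappa_{\hat A}=0\) for every non-trivial smooth \(S^1\)-action on a closed, connected spin manifold. In particular, such a manifold has \(\hat A(M)=0\).
The rigidity theorem, predicted by Witten and proved by Taubes \cite{Taubes} and Bott--Taubes \cite{BT}, says that for these actions \(\kappa_\varphi\) is constant whenever \(\varphi\) is the multiplicative sequence of an elliptic genus.

Both conclusions are statements about the bundle \(E\) alone, so one can ask whether they hold for homotopy coherent actions.
For the signature this is the case: \(\kappa_L\) is constant over every simply connected base \cite{Atiyah}.
A map out of \(BS^1\) can be essential without being essential on any finite skeleton \cite{Gray}. The question is therefore of most interest for bundles which are detected by characteristic classes.

Reinhold \cite{Reinhold} used tautological classes to find non-kinetic bundles over \(BSU(2)\), and left open the case of the circle.
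For finite cyclic groups, non-kinetic actions have been constructed on four-manifolds by Kang, Park and Taniguchi \cite{KPT} and on homotopy spheres by Krannich and Randal-Williams \cite{KRW}.
The question about the Atiyah--Hirzebruch theorem comes up in \cite{KPT} in dimension four.
We answer it negatively in all dimensions \(4k\geq 12\). Let \(\Phi_{15}\) be the fifteenth cyclotomic polynomial.

\begin{theorem}
\label{thm:main}
For every \(k\geq 3\) there is a closed, simply connected spin manifold \(M\) of dimension \(4k\) with \(\hat A(M)\neq 0\) which has a homotopy coherent \(S^1\)-action such that
\[\kappa_{\hat A}=\frac{\hat A(M)}{2}\cdot\frac{t-t^3+2t^4-t^5+t^7}{\Phi_{15}(t)}=\hat A(M)\,(1-4u^2+\cdots),\]
where \(t=e^u\).
\end{theorem}

The \(\hat A\)-genus is an elliptic genus. So together with \cite{AH} the theorem gives the following.

\begin{corollary}
Elliptic genera are not rigid for homotopy coherent \(S^1\)-actions on spin manifolds.
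Moreover, there are closed, simply connected manifolds without non-trivial smooth \(S^1\)-actions which have a homotopy coherent \(S^1\)-action that is non-trivial already over \(\C P^2\subset BS^1\).
\end{corollary}

No other Pontryagin number can take over the role of the \(\hat A\)-genus.

\begin{theorem}
\label{thm:bordism}
Let \(k\geq 3\) and \(\alpha\in\Omega_{4k}^{\Spin}\).
Then for some \(j\geq 1\) the class \(j\alpha\) contains a simply connected manifold with a homotopy coherent \(S^1\)-action which has a non-zero tautological class of positive degree.
\end{theorem}

Our method says nothing about dimensions four and eight.

The construction is best explained by the proof in \cite{AH}.
There the fixed point formula shows that the equivariant index is a rational function of \(t\) which vanishes at \(0\) and \(\infty\). It is also a Laurent polynomial, and so it is zero.
The index of a bundle over \(BS^1\), however, only lies in \(K(BS^1)=\Z[[t-1]]\). In this ring \(\Phi_{15}(t)\) is a unit, so poles at the primitive fifteenth roots of unity are not excluded.
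We realize such poles in three steps.
\begin{enumerate}
\item We construct a \(\Z_{15}\)-action on a sphere \(F=S^{10}\) which has non-zero equivariant Dirac index, but the same Borel construction as a linear action.
\item We show that some number of copies of \(S^1\times_{\Z_{15}}F\) bounds a spin \(S^1\)-manifold \(A\).
\item We close up the Borel construction of \(A\) with those of linear tubes \(S^1\times_{\Z_{15}}D^{11}\).
\end{enumerate}

The first step is a version for composite order of a phenomenon found by Ewing \cite{Ewing} and Schultz \cite{Schultz}: for certain primes \(p\) there are \(\Z_p\)-actions on spheres which fix a two-sphere whose normal eigenbundles have non-zero Chern classes.
The second step is a spin version of a theorem of Ossa \cite{Ossa}.
Homotopy coherent actions of finite groups are glued along boundaries in \cite{KPT,KRW}.

The three steps are carried out in Sections~\ref{sec:sphere}, \ref{sec:free} and \ref{sec:gluing}.
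Theorem~\ref{thm:bordism} is proved in Section~\ref{sec:bordism}.

\section{An action of \(\Z_{15}\) on the ten-sphere}
\label{sec:sphere}

From now on \(G=\Z_{15}\subset S^1\) and \(I=\{1,2,4,8\}\).
Modulo \(15\), multiplication by \(2\) permutes \(I\), and the units are the disjoint union of \(I\) and \(-I\).
Let \(\chi\) be the Jacobi symbol modulo \(15\). It is the primitive Dirichlet character which is \(1\) on \(I\) and \(-1\) on \(-I\). Put
\[\gamma(t)=\sum_{j=1}^{14}\chi(j)t^j=t+t^2+t^4-t^7+t^8-t^{11}-t^{13}-t^{14}.\]
Then \(\gamma(1)=0\) and \(\gamma'(1)=-30\).

Let \(V=\C^4\) be the \(G\)-representation with weights \(a\in I\). The action on the unit sphere \(S(V)\) is free.
Let \(F_0=S(\R^3\oplus V)\), where \(G\) acts trivially on \(\R^3\).
The aim of this section is the following theorem.

\begin{theorem}
\label{thm:sphere}
There is a smooth \(G\)-manifold \(F\), diffeomorphic to \(S^{10}\), such that:
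\begin{enumerate}
\item The smooth bundles \(EG\times_GF\) and \(EG\times_GF_0\) over \(BG\) are isomorphic.
\item The equivariant index of the Dirac operator of \(F\) is
\[\ind_G(F)=m\gamma(t)\in R(G)=\Z[t]/(t^{15}-1)\]
for some integer \(m\neq 0\).
\end{enumerate}
\end{theorem}

Since \(G\) has odd order, its action has a unique lift to the spin structure of \(F\). So (2) makes sense.

We use the standard description of semi-free actions on spheres by block diffeomorphisms (compare \cite{RS}).
For a subgroup \(H\subset G\), let \(C_H\) be the centralizer of \(H\) in \(O(V)\). Let \(\mathcal D_H\supset C_H\) be the group of \(H\)-equivariant block diffeomorphisms of \(S(V)\).
There is an exact sequence of groups
\begin{equation}
\label{eq:pair}
\pi_2(\mathcal D_H)\rightarrow\pi_2(\mathcal D_H,C_H)\stackrel{\partial}{\rightarrow}\pi_1(C_H)\rightarrow\pi_1(\mathcal D_H),
\end{equation}
which is compatible with restriction to subgroups.

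An element \(\alpha\in\pi_2(\mathcal D_H,C_H)\) is represented by an \(H\)-diffeomorphism of \(D^2\times S(V)\) which is given on the boundary by a loop in \(C_H\).
This loop is the clutching function of an \(H\)-vector bundle \(\nu\) over \(S^2\) with fiber \(V\).
The diffeomorphism, together with the identity over the other hemisphere, gives an \(H\)-diffeomorphism \(\psi:S(\nu)\rightarrow S^2\times S(V)\). Put
\[F(\alpha)=D(\nu)\cup_\psi \bigl(D^3\times S(V)\bigr).\]
Another representative of \(\alpha\) changes \(\nu\) by an isomorphism and \(\psi\) by a concordance. So \(F(\alpha)\) is well defined up to \(H\)-diffeomorphism.
The construction commutes with restriction to subgroups, and \(F(0)=F_0\).

Let \(c\in\pi_1(C_G)\) be the class of the loop of complex scalars.
The bundle with clutching function \(mc\) is \(\nu_m=V\otimes\mathcal O(m)\), where \(\mathcal O(m)\) is the line bundle of degree \(m\) over \(S^2\).

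\begin{lemma}
\label{lem:surgery}
The group \(\pi_2(\mathcal D_H)\) is finite for every \(H\subset G\).
The image of \(c\) in \(\pi_1(\mathcal D_G)\) has finite order.
\end{lemma}

\begin{proof}
Let \(L=S(V)/H\), a lens space of dimension seven.
On identity components the map from \(\mathcal D_H\) to the block diffeomorphism group \(\widetilde{\Diff}(L)\) is a finite covering. So it suffices to prove both claims for \(\widetilde{\Diff}(L)\).
For \(i=1,2\) surgery theory gives exact sequences of groups
\begin{gather*}
\mathcal S^s_\partial(L\times D^{i+1})\rightarrow\pi_i\widetilde{\Diff}(L)\rightarrow\pi_i\hAut(L),\\
L^s_{9+i}(\Z[H])\rightarrow\mathcal S^s_\partial(L\times D^{i+1})\rightarrow[\Sigma^{i+1}L_+,\mathrm{G/O}],
\end{gather*}
where \(\mathcal S^s_\partial\) is the smooth simple structure set relative to the boundary; see \cite[Chapters 10 and 17A]{Wall} and \cite{WW}.

The two groups on the right are finite.
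Indeed, \(\pi_i\hAut(L)\) is built from subquotients of the groups \(H^j(L;\pi_{i+j}(L))\). The only infinite homotopy group of \(L\) is \(\pi_7(L)=\Z\), on which \(H\) acts trivially, and \(H^5(L;\Z)\) and \(H^6(L;\Z)\) are finite.
The reduced rational cohomology of \(\Sigma^{i+1}L_+\) lies in the degrees \(i+1\) and \(i+8\), whereas the rational homotopy of \(\mathrm{G/O}\) lies in degrees divisible by four.

By \cite[Chapter 13A]{Wall}, the group \(L_{11}^s(\Z[H])\) is finite, and the multisignature on \(L_{10}^s(\Z[H])\) has finite kernel.
The first fact proves the first claim.

Now let \(H=G\). By what we have shown, there is an \(m\geq1\) such that \(mc\in\pi_1\widetilde{\Diff}(L)\) is the image of some \(x\in L^s_{10}(\Z[G])\).
Gluing two copies of \(L\times D^2\) by means of \(mc\) gives \(S(\nu_m)/G\).
So Wall realization yields a normal bordism from \(S(\nu_0)/G=S^2\times L\) to \(S(\nu_m)/G\) with surgery obstruction \(x\).
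We close up its universal covering with \(D(\nu_0)\) and \(D(\nu_m)\), and get a closed, oriented \(G\)-manifold \(Y\) of dimension ten.
The disc bundles and their boundaries have no homology in degree five. Hence the \(G\)-signature of \(Y\) is the multisignature of \(x\).

Let \(1\neq z\in G\). The fixed set of \(z\) in \(Y\) consists of two copies of \(S^2\) with normal bundles \(\nu_0\) and \(\nu_m\).
In the \(G\)-signature theorem \cite{AS3} the first sphere contributes zero, and the second contributes a multiple of
\[\sum_{a\in I}\frac{2}{z^a-z^{-a}}=\sum_{a\in I}\left(\frac{z^a+1}{z^a-1}-\frac{z^{2a}+1}{z^{2a}-1}\right).\]
This sum vanishes, because multiplication by \(2\) permutes \(I\) modulo \(15\).
The \(G\)-signature also vanishes at \(z=1\), since \(\dim Y\equiv2\bmod 4\).
Thus \(x\) has finite order, and the second claim follows.
\end{proof}

\begin{lemma}
\label{lem:sylow}
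There is an \(\alpha\in\pi_2(\mathcal D_G,C_G)\) with \(\partial\alpha=mc\) for some \(m\geq1\) which restricts to zero for \(H=\Z_3\) and for \(H=\Z_5\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:surgery} and \eqref{eq:pair} there is an \(\alpha\) with \(\partial\alpha=mc\), \(m\geq 1\).

The weights \(1,2,4,8\) are congruent to \(1,-1,1,-1\) modulo \(3\). So \(C_{\Z_3}\cong U(4)\), and the loop of scalars becomes \(w\mapsto\operatorname{diag}(w,\bar w,w,\bar w)\).
Modulo \(5\) the weights are \(1,2,-1,-2\). So \(C_{\Z_5}\cong U(2)\times U(2)\), and the loop becomes \(w\mapsto\operatorname{diag}(w,\bar w)\) in both factors.
These loops are null-homotopic.
Hence both restrictions of \(\alpha\) come from the finite groups \(\pi_2(\mathcal D_H)\), and a positive multiple of \(\alpha\) has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let \(F=F(\alpha)\) with \(\alpha\) as in Lemma~\ref{lem:sylow}.
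For \(p=3,5\) there is a \(\Z_p\)-diffeomorphism \(f_p:F\rightarrow F_0\).
After composing \(f_3\) with a reflection of \(\R^3\), if necessary, \(f_5f_3^{-1}\) preserves the orientation.

By \cite{Cerf,KM}, the group \(\pi_0\Diff^+(S^{10})\cong\Theta_{11}\) has order \(992\), which is prime to \(3\).
So the class of \(f_5f_3^{-1}\) equals \(3\theta\) for some \(\theta\).
Represent \(\theta\) by a diffeomorphism supported in a disc whose three \(\Z_3\)-translates are disjoint.
The product of its three conjugates is a \(\Z_3\)-diffeomorphism of \(F_0\) in the class \(3\theta\).
After composing \(f_3\) with it, \(f_5f_3^{-1}\) lies in the identity component \(\Diff_0(S^{10})\).

Identify \(F\) with \(F_0=S^{10}\) by \(f_3\).
Then the two \(G\)-actions agree on \(\Z_3\), and on \(\Z_5\) they are conjugate in \(\Diff_0(S^{10})\).
So they define two maps \(BG\rightarrow B\Diff_0(S^{10})\) whose restrictions to \(B\Z_3\vee B\Z_5\) are homotopic.
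The target is simply connected, and the inclusion \(B\Z_3\vee B\Z_5\rightarrow BG\) is an isomorphism on integral homology.
By obstruction theory the two maps are homotopic. This proves (1).

For (2), let \(1\neq z\in G\). Its fixed set in \(F\) is \(S^2\) with normal bundle \(\nu_m\), and its square root in \(G\) is \(z^8\).
With \(y=c_1(\mathcal O(m))\) the Lefschetz formula \cite{AS3} reads
\[\ind_G(F)(z)=\pm\int_{S^2}\prod_{a\in I}\frac{1}{z^{8a}e^{y/2}-z^{-8a}e^{-y/2}}=\pm\frac{m}{2P(z)}\sum_{a\in I}\frac{1+z^a}{1-z^a}.\]
Here the sign does not depend on \(z\), and
\[P(z)=\prod_{a\in I}(z^{8a}-z^{-8a})=\prod_{a\in I}(1-z^a).\]
For \(1\neq w\in G\) we have \(\frac{1+w}{1-w}=-1-\frac{2}{15}\sum_{j=1}^{14}jw^j\).
Since \(\chi\) is primitive, \(\gamma(z^j)=\chi(j)\gamma(z)\) for all \(j\). Therefore
\[\sum_{a\in I}\frac{1+z^a}{1-z^a}=\frac12\sum_{a\in\pm I}\chi(a)\frac{1+z^a}{1-z^a}=-\frac1{15}\sum_{j=1}^{14}j\gamma(z^j)=2\gamma(z).\]

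If \(z\) does not generate \(G\), then \(\gamma(z)=0\).
If it does, then \(P(z^{-1})=P(z)\) and \(P(z)P(z^{-1})=\Phi_{15}(1)=1\). So \(P(z)=\pm1\), and by Galois invariance the sign is the same for all generators.
Finally, both \(\ind_G(F)\) and \(\gamma\) vanish at \(z=1\).
Hence \(\ind_G(F)=\pm m\gamma(t)\).
\end{proof}

\section{Circle actions without fixed points}
\label{sec:free}

By a \emph{spin \(S^1\)-manifold} we mean a compact spin manifold with a smooth \(S^1\)-action which is effective on every component and is lifted to the spin structure.
An example is \(S^1\times_GF\), with the spin structure induced by that of \(F\) and the invariant framing of \(S^1\).

The next lemma is proved by the method of Conner and Floyd \cite{CF}, as is its oriented counterpart \cite{Ossa}. The orientability of the singular strata, which appears in the proof, is due to Edmonds \cite{Edmonds}.

\begin{lemma}
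\label{lem:bound}
Let \(N\) be a closed spin \(S^1\)-manifold of dimension \(11\) without fixed points.
Then for some \(r\geq1\) the disjoint union of \(r\) copies of \(N\) is the boundary of a spin \(S^1\)-manifold.
\end{lemma}

\begin{proof}
We use induction on the largest order \(d\) of an isotropy group.

If \(d=1\), the bordism class of \(N\) as a free spin \(S^1\)-manifold is the class of \(N/S^1\) in \(\Omega_{10}^{\Spin}(BS^1)\).
Rationally this group is spanned by the manifolds \(P\times\C P^{2j-1}\) with the Hopf bundle, where \(j=1,2,3\) and \(P\) is closed and spin.
The total spaces of these bundles bound the spin \(S^1\)-manifolds \(P\times D^{4j}\). So the claim holds.

Let \(d>1\). On \(Y=N^{\Z_d}\) the group \(S^1/\Z_d\) acts freely. Put \(Z=Y/S^1\), and let \(\nu\) be the normal bundle of \(Y\).
At \(y\in Y\) the element \(g=e^{2\pi i/d}\) acts on the spin structure by an element \(h\in\Spin(\nu_y)\) with \(h^d=1\).
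We call the isometry class of the pair \((W,h)=(\nu_y,h)\) the \emph{type} of \(y\). It is locally constant, and \(\Z_d\) acts faithfully on \(W\).

The centralizer of \(g\) in \(O(W)\) is a product of unitary groups and of the orthogonal group of the \((-1)\)-eigenspace of \(g\).
A reflection in this eigenspace sends \(h\) to \(-h\). So the group \(C\subset O(W)\) of automorphisms of \((W,h)\) is the identity component of the centralizer.
After fixing an orientation of \(W\), the part of \(Z\) of type \((W,h)\) is therefore oriented.
The \(C\)-frames of \(\nu\) form a principal bundle over it, with the connected structure group
\[K=(S^1\times C)/\langle(g,g^{-1})\rangle.\]
Let \(\tilde C\subset\Spin(W)\) be the preimage of \(C\), and let \(\tilde K=(S^1\times\tilde C)/\langle(g,h^{-1})\rangle\).
An equivariant spin structure of type \((W,h)\) on the total space of \(\nu\) is the same as a lift of the structure group \(SO\times K\) over \(Z\) to \((\Spin\times\tilde K)/\{\pm1\}\).

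Thus the bordism group \(\mathcal B_{(W,h)}\) of such equivariant bundles \(\nu\rightarrow Y\) with spin structure is a twisted spin bordism group of \(BK\).
The map of classifying spaces which forgets the lift has fiber \(B\Z_2\). Hence
\[\mathcal B_{(W,h)}\otimes\Q\cong\Omega^{SO}_{10-\dim W}(BK)\otimes\Q.\]
We show that this vector space is spanned by the \(\Z_d\)-fixed sets of boundaries.

Write \(W=\C^l\), where \(\Z_d\) acts with integer weights \(a_1,\dots,a_l\) such that \(0<|a_i|<d\).
Let \(S^1\) act on \(\C\oplus W\) with weights \(d,a_1,\dots,a_l\), and lift this to a one-parameter group in \(\Spin(\C\oplus W)\).
At the angle \(2\pi/d\) the lift takes the value \(\pm h\).
Replacing \(a_1\) by the other representative of its residue class between \(-d\) and \(d\) changes the sign. So we can arrange that the value is \(h\).
As \(h^d=1\), the lift is then a homomorphism defined on \(S^1\).

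These weights identify a maximal torus \(T\) of \(K\) with \((S^1/\Z_d)\times T^l\).
The map \(H_*(BT;\Q)\rightarrow H_*(BK;\Q)\) is onto.
Hence \(\Omega_*^{SO}(BK)\otimes\Q\) is spanned by manifolds \(Z'=P\times S^2\times\dots\times S^2\), with \(P\) closed and spin, equipped with line bundles \(\lambda_0,\dots,\lambda_l\) which are pulled back from the product of the spheres and have even degree on each sphere.
Consider the disc bundle
\[D=D(\lambda_0\oplus\dots\oplus\lambda_l)\rightarrow Z',\]
on whose fibers \(S^1\) acts with weights \(d,a_1,\dots,a_l\). It is a spin \(S^1\)-manifold.
The isotropy groups of \(\partial D\) have order at most \(d\).
Its \(\Z_d\)-fixed set is \(S(\lambda_0)\), which has type \((W,h)\) and represents the class of \((Z',\lambda_0,\dots,\lambda_l)\) up to sign.

So there is a disjoint union \(N'\) of a positive number of copies of \(N\) and of boundaries \(\pm\partial D\) whose \(\Z_d\)-fixed set is zero in every group \(\mathcal B_{(W,h)}\).
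Attach the normal disc bundle of a null-bordism to \(N'\times[0,1]\), along a tubular neighborhood of the \(\Z_d\)-fixed set in \(N'\times\{1\}\).
This gives a bordism from \(N'\) to a spin \(S^1\)-manifold whose isotropy groups have order less than \(d\). The induction hypothesis completes the proof.
\end{proof}

Let \(A\) be an even-dimensional spin \(S^1\)-manifold without fixed points on its boundary.
We denote the sum of the fixed point contributions to the equivariant Dirac index by
\[\Lambda_A(t)=\sum_{Z}\int_Z\hat A(TZ)\prod_i\frac{1}{t^{a_i/2}e^{y_i/2}-t^{-a_i/2}e^{-y_i/2}}.\]
Here \(Z\) runs over the components of \(A^{S^1}\), and the \(y_i\) and \(a_i\) are the formal Chern roots and the weights of the normal bundle of \(Z\). The orientation of \(Z\) is the one compatible with those of \(A\) and of the normal bundle.
Since every \(Z\) has positive codimension, \(\Lambda_A(t)\) tends to zero for \(t\rightarrow0\) and for \(t\rightarrow\infty\), as in \cite{AH}.

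\begin{lemma}
\label{lem:index}
Let \(F\) and \(m\) be as in Theorem~\ref{thm:sphere}.
If the boundary of a spin \(S^1\)-manifold \(A\) consists of \(r\) copies of \(S^1\times_GF\), then
\[\Lambda_A(t)=\pm rm\,\frac{\gamma(t)}{1-t^{15}}.\]
\end{lemma}

\begin{proof}
Let \(S^1\) act on \(D^2\subset\C\) with weight \(15\).
Choose an invariant collar \(\partial A\times[0,1]\) in which the boundary is \(\partial A\times\{1\}\).
Define an equivariant map \(s:(A,\partial A)\rightarrow(D^2,S^1)\) by \(s([z,y],\tau)=\tau z^{15}\) on the collar and by \(s=0\) elsewhere.

Let \(\beta\in K_{S^1}(D^2,S^1)\) be the Bott class, which restricts to \(1-t^{15}\) at the origin.
Let \(J(t)\in R(S^1)=\Z[t,t^{-1}]\) be the image of \(s^*\beta\) under the push-forward \(K_{S^1}(A,\partial A)\rightarrow R(S^1)\) defined by the spin structure.
The localization theorem \cite{AS2} gives
\[J(t)=\pm(1-t^{15})\Lambda_A(t).\]
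By the behavior of \(\Lambda_A\) at \(0\) and \(\infty\), only the powers \(t,\dots,t^{14}\) occur in \(J\).
So \(J\) is determined by its restriction to \(G\).

The group \(G\) acts trivially on \(D^2\). Hence the restriction of \(\beta\) to \(G\) is, up to sign, the push-forward of \(1\) along the inclusion of the point \(\frac12\).
This point is a regular value of \(s\), and its preimage consists of \(r\) copies of the oriented \(G\)-manifold \(F\).
Therefore \(J\) restricts to \(\pm r\ind_G(F)=\pm rm\gamma(t)\), and the claim follows.
\end{proof}

\section{Gluing Borel constructions}
\label{sec:gluing}

In this section we prove Theorem~\ref{thm:main}.
By Lemma~\ref{lem:bound} there is a spin \(S^1\)-manifold \(A\) of dimension twelve whose boundary consists of \(r\geq 1\) copies of \(S^1\times_GF\).
We first improve \(A\) by surgery in the orbit space of its free part. This technique is used in a similar way in \cite[Section 4]{Wiemeler}.

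\begin{lemma}
\label{lem:connected}
The manifold \(A\) can be chosen connected and simply connected.
\end{lemma}

\begin{proof}
Let \(A_0\) be the union of the free orbits in the interior of \(A\). Then \(A_0/S^1\) is a spin manifold.
A surgery of dimension zero or one on \(A_0/S^1\) can be framed compatibly with the spin structure, and the circle bundle extends over its trace.
So it gives a new spin \(S^1\)-manifold with the same boundary.
By surgeries of dimension zero we make \(A\) connected.

By Lemma~\ref{lem:index} there are fixed points in \(A\). Hence the orbits are null-homotopic.
The non-free orbits form a union of submanifolds of codimension at least two, so \(\pi_1(A)\) is generated by finitely many loops in \(A_0\).
We may assume that their images in \(A_0/S^1\) are disjointly embedded circles.
Surgery on these circles replaces copies of \(S^1\times S^1\times D^{10}\) by copies of \(S^1\times D^2\times S^9\).
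It kills the generators up to powers of the orbit, and therefore kills \(\pi_1(A)\).
\end{proof}

For an \(S^1\)-manifold \(X\) we write \(X_h=S^\infty\times_{S^1}X\). This is a smooth bundle over \(BS^1=\C P^\infty\).
Let \(B\) be the disjoint union of \(r\) copies of
\[S^1\times_GD(\R^3\oplus V)\cong S^1\times D^{11}.\]
The components of \((\partial A)_h\) and \((\partial B)_h\) are \(S^\infty\times_GF\) and \(S^\infty\times_GF_0\), respectively.
By Theorem~\ref{thm:sphere} these are isomorphic as bundles over \(BG=S^\infty/G\).
By relative smooth approximation \cite{Wockel} and induction on \(n\), we can choose the isomorphism to be smooth over each lens space \(S^{2n+1}/G\).
It is then also an isomorphism of smooth bundles over \(\C P^\infty\). We use it to form the smooth bundle
\[E=A_h\cup B_h\rightarrow\C P^\infty.\]
Its fiber is a closed twelve-manifold \(M=A\cup B\).

On each component the inclusion \(\partial B\rightarrow B\) is an isomorphism on fundamental groups. So \(M\) is simply connected.
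For the same reason every spin structure on \(\partial B\) extends over \(B\). So the spin structure of \(A\) extends over \(M\).

For \(k\geq3\) let \(X\) be the product of \(k-3\) copies of the \(K3\) surface, with the trivial action. It is simply connected and spin, and \(\hat A(X)\neq0\).
Then \(E\times X\) is a bundle over \(\C P^\infty\) with fiber \(M_k=M\times X\).

\begin{lemma}
\label{lem:local}
Let \(c\in H^*(BSO(4k);\Q)\) be homogeneous of degree at least \(4k\).
Then the corresponding tautological class of \(E\times X\) is
\[\kappa_c=\sum_Z\int_Z\frac{c(T(A\times X))}{e(\nu_Z)}.\]
Here \(Z\) runs over the fixed point components of \(A\times X\), the normal bundle of \(Z\) is \(\nu_Z\), and all characteristic classes are equivariant.
\end{lemma}

\begin{proof}
Each component of \(B_h\) is homotopy equivalent to \(BG\). So \(B_h\times X\) has no rational cohomology in the degree of \(c\).
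Hence \(c(T_\pi)\) lifts to
\[H^*(E\times X,B_h\times X;\Q)\cong H^*_{S^1}(A\times X,\partial A\times X;\Q).\]
The lift restricts to \(c(T(A\times X))\) on \(A_h\times X\), and its integral over the fiber is \(\kappa_c\).
Now apply the localization formula \cite{AB} to this compactly supported class on the interior of \(A\times X\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have
\begin{align*}
1-t^{15}&=(1-t^5)(1+t+t^2)\,\Phi_{15}(t),\\
\gamma(t)&=(1-t^5)(1+t+t^2)(t-t^3+2t^4-t^5+t^7).
\end{align*}
So by Lemma~\ref{lem:index} the function \(\Lambda_A(e^u)\) has no pole at \(u=0\).
Applying Lemma~\ref{lem:local} to the components of the \(\hat A\)-class gives
\[\kappa_{\hat A}=\hat A(X)\Lambda_A(t)=\pm rm\hat A(X)\,\frac{t-t^3+2t^4-t^5+t^7}{\Phi_{15}(t)},\qquad t=e^u.\]
The last fraction is \(2-8u^2+\cdots\).
In particular \(\hat A(M_k)=\pm2rm\hat A(X)\neq0\), and \(\kappa_{\hat A}\) is as stated.
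\end{proof}

\section{Other bordism classes}
\label{sec:bordism}

The bundle constructed above is a Borel construction outside \(B\times X\). So it can be combined with smooth actions on other manifolds.

\begin{proof}[Proof of Theorem~\ref{thm:bordism}]
The ring \(\Omega_*^{\Spin}\otimes\Q\) is a polynomial ring on the \(K3\) surface and the quaternionic projective spaces \(\mathbb HP^i\), \(i\geq2\). The latter generate the kernel of the \(\hat A\)-genus (see \cite{AH}).
Since \(\hat A(M_k)\neq0\), there are integers \(j\geq1\) and \(b\) such that
\[j\alpha=b[M_k]+[Y].\]
Here each component of \(Y\) is, up to orientation, a product of these generators with at least one factor \(\mathbb HP^i\).
The circle \(\operatorname{diag}(z,1,\dots,1)\subset Sp(i+1)\) acts effectively on this factor, and the action lifts to the spin structure. So \(Y\) is a spin \(S^1\)-manifold.
The same is true for the sphere \(S^{4k}=S(\C^{2k}\oplus\R)\) with the scalar action on \(\C^{2k}\).

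Take the disjoint union of \(|b|\) copies of \(\pm M_k\), of \(Y\), and of \(q\geq 1\) copies of \(S^{4k}\).
Join the components by equivariant connected sums along free orbits, where in \(M_k\) we use orbits in \(A\times X\).
These are surgeries of dimension zero in the orbit space, as in the proof of Lemma~\ref{lem:connected}.
The result is a simply connected spin manifold in the class \(j\alpha\).
The gluing of Section~\ref{sec:gluing} gives it a homotopy coherent \(S^1\)-action.

The proof of Lemma~\ref{lem:local} applies to this action, and the connected sums do not change the fixed point data.
Consider \(c=ep_1\), where \(e\) is the Euler class.
Each copy of \(S^{4k}\) has two fixed points and contributes \(4ku^2\) to \(\kappa_c\).
Hence \(\kappa_c\neq0\) for \(q=1\) or for \(q=2\).
\end{proof}

\end{document}
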